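# Sound, Bragg Sidebands and Superfluidity in a Ring Supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superfluid fraction $f_S$ and the layer compressibility of a supersolid are currently inferred from its sound velocities by neglecting the strain-density coupling. We show that without this assumption the long-wavelength density signal is compatible with every $f_S$ between 0 and 1. The missing information is carried by the sidebands of the Bragg peak, which are recorded in the same images. From a single quench we obtain all the longitudinal elastic constants and a calibration-free formula for $f_S$. The formula is exact in linear hydrodynamics for arbitrary coupling, also at finite temperature, with viscous and thermal damping, and in mixtures. For a three-dimensional dipolar ring of $M$ droplets we prove, within extended Gross-Pitaevskii theory and under a spectral gap condition, that two quenches give the moment of inertia with relative error $O(M^{-4}\ln M)$.

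---

A supersolid can carry mass by moving its lattice or by flowing through it. This gives rise to two longitudinal sounds [1] and to a reduced moment of inertia, which defines the superfluid fraction [2]. The corresponding modes have been observed in trapped dipolar gases [3]. More recently $f_S$ has been estimated from Josephson oscillations between droplets [4], and two sounds have been resolved in a driven condensate [5].

Šindik, Zawiślak, Recati and Stringari [6] proposed to measure $f_S$ and the layer compressibility modulus $B$ by releasing a ring supersolid from a weak $\cos\varphi$ potential. Their analysis uses the zero-temperature, two-mode hydrodynamics of Ref. [7], which omits the strain-density coupling $\gamma$ of the general theory [8]. Later work adopts the same approximation [9,10]. Platt, Baillie and Blakie [11] restored $\gamma$ and computed the velocities and the density and strain content of both sounds from given elastic constants. This program now covers planar supersolids [12] and mixtures [13] (see also [14] for the mode structure). An experiment, however, has to go from the signal to the constants, and with $\gamma\neq0$ there are four unknowns for three measured velocities. Rings are also small: Ref. [6] finds finite-size shifts of 15–30% in the compressibility, and additional modes near the superfluid transition.

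In this Letter we solve this inverse problem. We first find the exact error of the existing formulas and show that the density signal cannot correct it. We then show that a second Fourier component of the same images determines all the parameters. Finally we derive a microscopic version of the result for a finite curved ring, using neither hydrodynamics nor the two-mode approximation.

***The model and its symmetries.*** We consider $N$ atoms ($\hbar=m=1$) in an axially symmetric ring trap of radius $R$, with cylindrical coordinates $(r,\varphi,z)$. The stationary state carries no current and has $M$ droplets, with spacing $a=2\pi R/M$ and wave number $k=2\pi/a$. It is invariant under rotation by $2\pi/M$ and under the reflection $\Pi:\varphi\to-\varphi$. Brackets denote averages per atom, and $b=\langle\cos M\varphi\rangle\ne0$ is the Bragg amplitude.

The hydrodynamic results below do not depend on the interaction. For the finite ring we use the extended Gross-Pitaevskii equation [15]
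$$
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+V_{\rm ext}+g_c|\Psi|^2+V_{dd}*|\Psi|^2+\gamma_{\rm QF}|\Psi|^3\Big]\Psi ,\tag{1}
$$
with contact, dipolar and quantum-fluctuation terms, and dipoles along $z$.

***The protocol.*** As in Ref. [6], the gas is equilibrated in a weak potential $-V_0\cos\ell\varphi$, with $0<\ell<M/2$, which is switched off at $t=0$. From each image we extract two numbers,
$$
F(t)=\langle\cos\ell\varphi\rangle,\qquad U(t)=-\langle\sin\ell\varphi\,\sin M\varphi\rangle .\tag{2}
$$
The first is the signal of Ref. [6]. The second is half the difference of the Bragg sidebands $\langle\cos(M\pm\ell)\varphi\rangle$. If the lattice sits at an angle $\varphi_0$, one replaces $M\varphi$ by $M(\varphi-\varphi_0)$. We work to first order in $V_0$.

Set $x=R\varphi$ and $q=\ell/R$. We write the coarse-grained density change as $\delta\rho=\bar\rho\,y_\rho\cos qx$, and the compression due to the lattice displacement $u$ as $-\partial_xu=y_u\cos qx$. Displacing the periodic profile by $u$ gives, in the hydrodynamic limit,
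$$
F=\frac{y_\rho}{2},\qquad U=\frac{Mb}{2\ell}\,y_u .\tag{3}
$$

***Hydrodynamic model with strain-density coupling.*** At zero temperature the energy density is [8,11]
$$
\tfrac12\rho_Sv_S^2+\tfrac12\rho_Nv_N^2+\tfrac12\alpha\,\delta\rho^2+\gamma\,\delta\rho\,\partial_xu+\tfrac12B(\partial_xu)^2 .\tag{4}
$$
Here $v_N=\partial_tu$, $\rho_{S,N}=f_{S,N}\bar\rho$ and $f_S+f_N=1$. In terms of the energy per length $\mathcal E(\bar\rho,k)$, one has $\alpha=\mathcal E_{\rho\rho}$, $\gamma=-k\mathcal E_{\rho k}$ and $B=k^2\mathcal E_{kk}$.

Writing $(\sqrt{f_S}\,v_S,\sqrt{f_N}\,v_N)=-p\sin qx$ and $y=(y_\rho,y_u)$, the equations of motion are $\dot y=qJp$ and $\dot p=-qJ^TKy$, with
$$
K=\begin{pmatrix}\bar\rho\alpha&-\gamma\\-\gamma&B/\bar\rho\end{pmatrix},\quad
J=\begin{pmatrix}\sqrt{f_S}&\sqrt{f_N}\\0&1/\sqrt{f_N}\end{pmatrix},\quad
W\equiv JJ^T=\begin{pmatrix}1&1\\1&1/f_N\end{pmatrix}.\tag{5}
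$$
The initial state is $p=0$, $y=V_0K^{-1}e$, where the unit vector $e$ selects $y_\rho$.

Define $\beta=B/\rho_N$, the inverse compressibility $c_\kappa^2=\bar\rho(\alpha-\gamma^2/B)$, and
$$
g=\bar\rho\gamma/B=y_u(0)/y_\rho(0).
$$
For a lattice with optimal spacing, $g=d\ln k/d\ln\bar\rho$. The squared sound velocities $c_\pm^2$ are the eigenvalues of $WK$, whose trace and determinant give
$$
c_+^2+c_-^2-c_\kappa^2=\beta\,[f_S+f_N(1-g)^2],\qquad c_+^2c_-^2=f_S\beta c_\kappa^2 .\tag{6}
$$
The estimates of Ref. [6], which we mark by a tilde, solve these equations with $g=0$. What they actually measure is therefore
$$
\tilde f_S\equiv\frac{c_+^2c_-^2}{c_\kappa^2(c_+^2+c_-^2-c_\kappa^2)}=\frac{f_S}{f_S+f_N(1-g)^2},\qquad \tilde B=(1-g)^2B .\tag{7}
$$

No other analysis of $F$ can remove the dependence on $g$. The two amplitudes in $F$ are fixed by $F(0)=V_0/2c_\kappa^2$ and $\ddot F(0)=-V_0q^2/2$, so $F$ depends only on $c_\pm$ and $c_\kappa$. Take any data $0<c_-<c_\kappa<c_+$, for which $0<\tilde f_S<1$, and any $f_S\in(0,1)$. The choice
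$$
\beta=\frac{c_+^2c_-^2}{f_Sc_\kappa^2},\qquad(1-g)^2=\frac{f_S(1-\tilde f_S)}{f_N\tilde f_S},\qquad\bar\rho\alpha=c_\kappa^2+g^2f_N\beta
$$
satisfies Eq. (6). It is stable because $B>0$ and $c_\kappa^2>0$. *Every superfluid fraction is thus compatible with the same long-wavelength density response.*

By Eq. (7), the error is controlled by $\bar\rho\gamma/B$, which can be appreciable even when $\gamma\ll\bar\rho\alpha$. We give three examples.

(i) *Dipolar gas.* Longitudinal sound in the triangular supersolid of Ref. [12] obeys the same equations. Table I of that work gives $\gamma/\bar\rho\alpha=2\times10^{-4}$, but $g=0.044$. Both $B$ and $f_N/f_S$ are then underestimated by 9%.

(ii) *Relaxed lattice at the transition.* Consider the one-dimensional soft-core gas of Refs. [9,11], with unit core radius and interaction parameter $\Lambda\propto\bar\rho$. Let $\epsilon(k)=k^2/4+\Lambda\sin k/k$. For the profile $\bar\rho(1+A\cos kx+A_2\cos2kx)$, the modulation energy per atom is, to order $A^4$,
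$$
\tfrac14\epsilon(k)A^2+\tfrac14\epsilon(2k)A_2^2-\tfrac{3}{32}k^2A^2A_2+\tfrac1{64}k^2A^4 .
$$
For small $\epsilon=\epsilon(k)<0$, minimization gives $A^2=-\epsilon/8Q$ and
$$
\frac{\mathcal E}{\bar\rho}=\frac\Lambda2-\frac{\epsilon^2}{64Q}+O(\epsilon^3),\qquad Q=\frac{k^2}{64}\Big[1-\frac{9k^2}{16\,\epsilon(2k)}\Big].\tag{8}
$$
The transition, $\epsilon=\epsilon_k=0$, is at $\tan k=k/3$, so that $k=4.078$ and $\Lambda=21.05$. There $\bar\rho\epsilon_\rho=-k^2/4$, $\bar\rho\epsilon_{\rho k}=-k/2$, $\epsilon_{kk}=(6+k^2)/4$ and $kQ_k/Q=1.313$. The optimal spacing obeys $\epsilon_k=\epsilon Q_k/2Q$, and linearizing this condition gives
$$
g=\frac{4-kQ_k/Q}{2(6+k^2)}=0.059 .
$$
Although $\gamma\to0$ at the transition, $B$ and $f_N$ remain underestimated by about 12%.

(iii) *Strained lattice.* In a ring the droplet number can stay fixed at a nonoptimal value. Let $\epsilon\to0^-$ in Eq. (8) at fixed $\xi=\epsilon_k^2/(|\epsilon|\epsilon_{kk})<1$. Leggett's formula is exact in this model [11] and gives $f_N\simeq A^2/2\to0$. Differentiating Eq. (8), we find $\gamma\to0$ and
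$$
\beta\to47.0\,(1-\xi),\qquad\frac{\bar\rho\gamma^2}{B}\to\frac{4.08\,\xi}{1-\xi},\qquad c_\kappa^2\to21.05-\frac{4.08}{1-\xi},
$$
while $\tilde f_S\to\beta/(\beta+\bar\rho\gamma^2/B)$. At $\xi=3/4$ the state is hydrodynamically stable and has $f_S\to1$, but $\tilde f_S\to0.49$.

***Results.*** We now show that $F$ and $U$ together determine the parameters, in a more general setting than Eq. (4).

For a mixture, we add to $y$ the amplitudes of the independent partial mass densities, $\delta\rho_i=\bar\rho\,y_i\cos qx$. The probe is taken to couple to the total mass, as a tilt of the ring does, and $F$ is mass weighted. The kinetic energy is $\frac12\sum\rho^S_{ij}v_iv_j+\frac12\rho_Nv_N^2$, where $\rho^S_{ij}$ includes the Andreev-Bashkin drag [16]. The current of species $i$ is $\sum_j\rho^S_{ij}v_j+\rho^N_iv_N$, with $\sum_i\rho_i^N=\rho_N$. The inverse mass matrix $W=JJ^T$ is then
$$
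\bar\rho\,W_{ij}=\rho^S_{ij}+\frac{\rho^N_i\rho^N_j}{\rho_N},\qquad W_{iu}=\frac{\rho^N_i}{\rho_N},\qquad W_{uu}=\frac{\bar\rho}{\rho_N}.\tag{9}
$$
Summing over species returns the $W$ of Eq. (5), with $\rho_S=\sum\rho^S_{ij}$.

At finite temperature we assume local equilibrium, with the entropy density $s$ carried at velocity $v_N$ [1]. We add to $y$ the amplitude $y_s$ of $\delta s+s\,\partial_xu$. This variable is not observed, and its row of $J$ vanishes.

With dissipation, the equations of motion become
$$
\dot y=qJp-\Gamma Ky,\qquad\dot p=-qJ^TKy-\Gamma'p .\tag{10}
$$
The stiffness $K$ is any symmetric positive matrix and may depend on $q$. The matrices $\Gamma$ and $\Gamma'$ are of order $q^2$ and symmetric by Onsager reciprocity. The viscosities enter $\Gamma'$ and heat conduction enters $\Gamma_{ss}$. The other entries of $\Gamma$ involve permeation or interdiffusion.

After the quench, $y(t)=\sum_\nu y^\nu e^{-z_\nu t}$ with complex rates $z_\nu$. Suppose that the rates are nondegenerate and that each appears in $F$. For the model (4) this means only that $g\ne1$. Then the matrices
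$$
S_j=\sum_\nu z_\nu^{\,j}\,\frac{y^\nu(y^\nu)^T}{y^\nu_\rho}
$$
obey the sum rules
$$
S_0=V_0K^{-1},\qquad S_1=V_0\Gamma,\qquad S_2=V_0(\Gamma K\Gamma-q^2W).\tag{11}
$$

To prove them, write Eq. (10) as $\partial_t(y,p)=-\mathsf{OH}\,(y,p)$, with the symmetric matrices
$$
\mathsf O=\begin{pmatrix}\Gamma&qJ\\qJ^T&-\Gamma'\end{pmatrix},\qquad\mathsf H=\begin{pmatrix}K&0\\0&-1\end{pmatrix}.
$$
The series $e^{-\mathsf{OH}t}\mathsf H^{-1}=\mathsf H^{-1}-t\,\mathsf O+\frac12t^2\,\mathsf{OHO}-\dots$ is symmetric term by term. Its $yy$ block, $C(t)=\sum_\nu C_\nu e^{-z_\nu t}$, gives the solution $y(t)=V_0C(t)e$. Each $C_\nu$ is symmetric, and it has rank one because $z_\nu$ is nondegenerate. Hence
$$
V_0C_\nu=V_0\frac{(C_\nu e)(C_\nu e)^T}{e^TC_\nu e}=\frac{y^\nu(y^\nu)^T}{y^\nu_\rho}.
$$
The first three terms of the series now give Eq. (11).

Recovering a response matrix from one column is a standard device in the modal testing of structures [17]. Here it gives the response of the lattice to a force that was never applied. For the model (4), the sum rule containing $W_{uu}$ is implicit in the strain spectral weights of Ref. [11].

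When the damping is due to viscosity and heat conduction, of any strength, $\Gamma K\Gamma$ vanishes on the observed variables. Since $f_N=W_{\rho u}^2/(W_{\rho\rho}W_{uu})$, we obtain our main hydrodynamic result,
$$
\boxed{\,1-f_S=\frac{\big(\sum_\nu z_\nu^2U_\nu\big)^2}{\big(\sum_\nu z_\nu^2F_\nu\big)\big(\sum_\nu z_\nu^2U_\nu^2/F_\nu\big)}\,}\tag{12}
$$
where $F_\nu$ and $U_\nu$ are the mode amplitudes of the signals (2). For undamped modes one can use the frequencies $\omega_\nu$ and the amplitudes of $\cos\omega_\nu t$.

Equation (12) contains no elastic constant. It is also unchanged when $F$ and $U$ are rescaled separately, so it needs no knowledge of $V_0$, $b$, $R$ or the atom number. Permeation and interdiffusion add a relative correction $O(q^2)$. When there is no thermal variable, this too is removed exactly by using $V_0q^2W=S_1S_0^{-1}S_1-S_2$.

The other parameters follow from Eq. (11). The conditions $W_{\rho\rho}=W_{\rho u}=1$ fix $V_0$ and the scale of $y_u$. Inverting the observed block of $S_0$ then gives the isothermal $\alpha$, $\gamma$ and $B$. In a mixture, species-resolved images give the whole superfluid matrix,
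$$
\rho^S_{ij}=\bar\rho\,(W_{ij}-W_{iu}W_{ju}/W_{uu}).
$$

In the two-mode setting of Ref. [6] the solution is very simple. Let $\mathcal N_\pm=1-y_u^\pm/y_\rho^\pm$ be the fractional modulation of the droplet population in each sound, divided by that of the density. With weights proportional to $\omega_\pm^2F_\pm$, Eq. (11) says that $\mathcal N$ has mean zero and variance $f_S/f_N$. A two-valued variable of zero mean has variance $-\mathcal N_+\mathcal N_-$. Together with Eq. (6), this gives
$$
\frac{f_S}{1-f_S}=-\mathcal N_+\mathcal N_-,\qquad
B=\bar\rho\,\frac{f_N}{f_S}\,\frac{c_+^2c_-^2}{c_\kappa^2},\qquad
\frac{\bar\rho\gamma}{B}=\frac{U(0)\,\ddot F(0)}{F(0)\,\ddot U(0)} .\tag{13}
$$

***Moment of inertia of the finite ring.*** We now drop hydrodynamics and treat Eq. (1) in the curved three-dimensional trap. Let $\psi$ be a positive, linearly stable stationary state with the symmetries stated above. Its moment of inertia $\Theta$ is the linear response of the total angular momentum to a term $-\Omega J_z$. We fix a cutoff frequency $\Delta$ and make three assumptions.

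(a) The trap excludes the region $r<R/2$. The density is at most $n_*$, a ball of radius $d\ge a$ holds at most $\rho_*d$ atoms, and $N\le\rho_*Ma$.

(b) Among the modes with the period of the lattice, none has a frequency within $\delta>0$ of $\Delta$. The only $\Pi$-odd one below $\Delta$ is the rigid rotation.

(c) For $\ell=1,2$, each mode of Bloch index $\ell$ below $\Delta$ that couples to the sideband operator is nondegenerate in its sector and appears in $F$.

Assumption (b) allows any number of soft even modes. In particular it allows the amplitude mode [18], which softens at the superfluid transition.

Under these assumptions, for $\ell=1,2$ and $M\ge M_0$,
$$
I_\ell\equiv\frac2{V_0}\sum_{\omega_\nu<\Delta}\frac{\omega_\nu^2U_\nu^2}{F_\nu}=\frac{NM^2b^2}{\Theta}+c_2\frac{\ell^2}{M^2}+O\Big(\frac{\ln M}{M^4}\Big),\tag{14}
$$
where $F_\nu,U_\nu$ are the amplitudes of $\cos\omega_\nu t$ and $c_2$ does not depend on $\ell$. The threshold $M_0$ and the bounds on $c_2$ and on the remainder depend only on $a,n_*,\rho_*,\Delta,\delta$ and the couplings. Consequently
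$$
\boxed{\,\frac{NM^2b^2}{\Theta}=\frac{4I_1-I_2}{3}+O\Big(\frac{\ln M}{M^4}\Big)\,}\tag{15}
$$
The left side is about $k^2b^2/f_N$, which stays finite as $M$ grows. The relation is a crystalline counterpart of Josephson's [19], with the Bragg amplitude and the normal density in place of the condensate amplitude and the superfluid density. We prove Eq. (14) in three steps.

*Step 1: the sum is a projection.* Use the scalar product $N^{-1}\int d^3r$, and let $D=2^{-1/2}\psi\nabla\psi^{-1}$, which maps functions to vector fields. The Gross-Pitaevskii operator of $\psi$, minus the chemical potential, is $L=D^\dagger D$. Writing $\delta\Psi=\psi_1+i\psi_2$ in the presence of a potential $V$, we have
$$
\dot\psi_1=L\psi_2,\qquad\dot\psi_2=-(L+X)\psi_1-V\psi,\qquad X=2g_c\psi^2+3\gamma_{\rm QF}\psi^3+2\psi V_{dd}\psi .
$$
The operator $X$ is bounded, by (a) and because $V_{dd}$ has a bounded Fourier transform.

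Set $\psi_1=D^\dagger\eta$, with $\eta$ in the range of $D$, and write $|O\rangle=\psi\nabla O$ for any function $O$. Then
$$
\ddot\eta=-\mathcal H\eta-2^{-1/2}|V\rangle,\qquad\mathcal H=(DD^\dagger)^2+DXD^\dagger,\qquad\delta\langle O\rangle=\sqrt2\,\langle O|\eta\rangle .
$$
The operator $\mathcal H$ is self-adjoint, with eigenvalues $\omega_\nu^2$. On the full space of vector fields it also annihilates $\ker D^\dagger$, which is orthogonal to every $|O\rangle$.

The observables in Eq. (2) are the real parts of $\mathsf f=e^{i\ell\varphi}$ and $\mathsf u=ie^{i\ell\varphi}\sin M\varphi$. Solving the quench in the Bloch sector $\ell$ gives
$$
F_\nu=\frac{V_0}{2\omega_\nu^2}\langle\mathsf f|\nu\rangle^2,\qquad U_\nu=\frac{V_0}{2\omega_\nu^2}\langle\mathsf u|\nu\rangle\langle\mathsf f|\nu\rangle .\tag{16}
$$
The overlaps can be taken real, because $\mathcal H$, $\mathsf f$ and $\mathsf u$ are invariant under $\Pi$ combined with complex conjugation. By (c),
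$$
I_\ell=\langle\mathsf u|P_\ell|\mathsf u\rangle ,
$$
where $P_\ell$ projects on the spectrum of $\mathcal H$ below $\Delta^2$ in sector $\ell$. Summing Eq. (16) over all modes also gives $\ddot F(0)=-V_0\ell^2\langle r^{-2}\rangle/2$, which calibrates $V_0$.

We now remove the factor $e^{i\ell\varphi}$, so that all sectors act on lattice-periodic fields. With $h=\sin M\varphi$,
$$
D_\ell=D_0+\frac{i\ell}{\sqrt2}\nabla\varphi,\qquad X_\ell=e^{-i\ell\varphi}Xe^{i\ell\varphi},\qquad|\mathsf u\rangle=i\psi\nabla h-\ell h\psi\nabla\varphi .\tag{17}
$$
These expressions also define $I_0$, which is not itself measured.

*Step 2: the value at $\ell=0$.* The rigid-rotation field $w=\psi r^2\nabla\varphi$ has $D_0^\dagger w=-\sqrt2\,\partial_\varphi\psi$. Rotational invariance gives $(L+X)\partial_\varphi\psi=0$. Thus $\mathcal H$ annihilates both $w$ and its projection $\lambda=D_0L^{-1}D_0^\dagger w$ on the range of $D_0$.

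The term $-\Omega J_z$ induces $\psi_2=-\Omega L^{-1}\partial_\varphi\psi$, with angular momentum $-2\int\psi_2\,\partial_\varphi\psi$. Therefore
$$
\Theta=2\int\partial_\varphi\psi\,L^{-1}\partial_\varphi\psi=N\|\lambda\|^2 .
$$
By (b), the odd part of the range of $P_0$ is spanned by $\lambda$ and by fields in $\ker D_0^\dagger$. The field $\psi\nabla h$ is odd and lies in the range of $D_0$, so $P_0$ projects it on $\lambda$. Its overlap with $\lambda$ equals its overlap with $w$, which is $\langle\partial_\varphi h\rangle=Mb$. Hence, for any width and curvature,
$$
I_0=NM^2b^2/\Theta .\tag{18}
$$

*Step 3: expansion in $1/M$.* Call a family of bounded operators $Y_\ell$, $\ell=0,1,2$, *regular* if
$$
Y_\ell=Y^{(0)}+\ell Y^{(1)}+\ell^2Y^{(2)}+Y^{(3)}_\ell+O(M^{-4}\ln M),\qquad Y^{(0)}=Y_0,
$$
where the term of index $j$ has norm $O(M^{-j})$ and parity $(-1)^j$ under $\Pi$. Sums, products and adjoints of regular families are regular. By the Neumann series, so are inverses, provided $Y_0^{-1}$ is uniformly bounded and $M$ is large. We show that $P_\ell$ is regular.

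Fix $\tau\ge\|X\|$, and set $G_\ell=(D_\ell D_\ell^\dagger-i\tau)^{-1}$ and $Z_\ell=G_\ell D_\ell$. Then
$$
T_\ell\equiv(\mathcal H_\ell+\tau^2)^{-1}=G_\ell^\dagger\,(1+Z_\ell X_\ell Z_\ell^\dagger)^{-1}G_\ell .\tag{19}
$$
Since $\|Z_\ell\|^2\le\sup_{t\ge0}t/(t^2+\tau^2)=1/2\tau$, the inverse in the middle has norm at most 2.

The operators $Z_\ell$ and $\sqrt{i\tau}\,G_\ell$ are blocks of the resolvent, at the point $\sqrt{i\tau}$, of the self-adjoint operator
$$
\begin{pmatrix}0&D_\ell^\dagger\\D_\ell&0\end{pmatrix}.
$$
By Eq. (17) and (a), this operator differs from its value at $\ell=0$ by $\ell$ times an odd operator of norm at most $\sqrt2/R$. So $G_\ell$ and $Z_\ell$ are regular.

Only the dipolar part of $X_\ell$ depends on $\ell$, through a factor $e^{-i\ell\vartheta}$ in its kernel, with $\vartheta=\varphi-\varphi'$. For $\ell=0,1,2$,
$$
e^{-i\ell\vartheta}=1-i\ell t_1-\ell^2t_2+\ell(\ell-1)(it_3+t_4),\tag{20}
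$$
where $t_1=\sin\vartheta$, $t_2=1-\cos\vartheta$, $t_3=t_1t_2$ and $t_4=t_2^2$. Each $t_j$ has parity $(-1)^j$. By (a), $|t_j|\le(2d/R)^j$, with $d=|\mathbf r-\mathbf r'|$.

We bound the resulting operators by the Schur test: a kernel of modulus at most $\psi(\mathbf r)\,\phi(d)\,\psi(\mathbf r')$ has norm at most $\sup_{\mathbf r}\int\phi(d)\,\psi^2(\mathbf r')\,d^3r'$. Split $V_{dd}$ smoothly into a near part, supported in $d<2a$, and a far part $V_{\rm far}$, supported in $d>a$.

In the near part, the term with $t_j$ has $\phi=O(d^{j-3}R^{-j})$. This is locally integrable, so the norm is $O(M^{-j})$.

The far part enters Eq. (19) as $G_\ell E_\ell G_\ell^\dagger$. Because $D(\psi O)=\psi\nabla O/\sqrt2$, the kernel of $E_\ell$ is
$$
\psi(\mathbf r)\,\big[\nabla\nabla'V_{\rm far}(\mathbf r-\mathbf r')\big]\,e^{-i\ell\vartheta}\,\psi(\mathbf r') .
$$
The term with $t_j$ now has $\phi=O(d^{j-5}R^{-j})$. The number of atoms within distance $d$ grows at most linearly and saturates at $N=O(M)$. The norm is therefore $O(M^{-j})$ for $j\le3$, and $O(M^{-4}\ln M)$ for $j=4$.

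It follows that $T_\ell$ is regular. The projector $P_\ell$ is the contour integral [20] of $(\zeta-T_\ell)^{-1}/2\pi i$ around the spectrum above $(\Delta^2+\tau^2)^{-1}$. By (b), the contour can be kept at a fixed distance from the spectrum of $T_0$, so $P_\ell$ is regular.

Finally, in Eq. (17) the field $\psi\nabla h$ is odd and of order one, while $h\psi\nabla\varphi$ is even and of order $1/M$. All terms of order $M^{-1}$ and $M^{-3}$ in $\langle\mathsf u|P_\ell|\mathsf u\rangle$ therefore vanish by parity. Those of order $M^{-2}$ are proportional to $\ell^2$. Together with Eq. (18), this proves Eq. (14).

In conclusion, the density signal of a ring quench determines $f_N/f_S$ and $B$ only up to the common factor $(1-g)^2$. The Bragg sidebands remove this ambiguity without any additional probe, and they extend the method to damped, finite-temperature and multicomponent supersolids. They also give the moment of inertia of the actual finite ring, and hence $f_S=1-\Theta/(N\langle r^2\rangle)$, with a controlled error. We have not evaluated the constants in Eq. (14) for a specific trap, and our determination of the elastic constants remains at the hydrodynamic level. Since Ref. [6] already simulated both $\ell=1$ and $\ell=2$ for $M=14$, Eqs. (13) and (15) can be tested on density profiles of that kind.
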